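\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fcs}{freely conjugacy separable}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Limit groups are virtually freely conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every limit group has a finite index subgroup in which any two non-conjugate
elements have non-conjugate images in some free quotient. Pairs of elements
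cannot be replaced by finite sets in this statement, and no algorithm decides
whether it is necessary to pass to a proper subgroup.
\end{abstract}

\section{Introduction}

We study how much of the conjugacy relation of a limit group can be seen in its
free quotients. A \emph{limit group} is a finitely generated group each of whose
finite subsets injects into some free quotient. Write $x\sim y$ if $x$ and $y$
are conjugate.

\begin{defn}
Elements $x,y$ of a group $G$ are \emph{inseparable} if $\psi(x)\sim\psi(y)$ for
every homomorphism $\psi$ from $G$ to a free group. The group $G$ is
\emph{\fcs} if inseparable elements are conjugate. It is \emph{fully \fcs} if
every finite set of pairwise non-conjugate elements stays pairwise non-conjugate
under some homomorphism to a free group.
\end{defn}

\begin{defn}
A \emph{tower} is the last term of a chain $T_0\le T_1\le\dots\le T_n$ in which
$T_0$ is a non-abelian free group of finite rank, and $T_j$ retracts onto
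$T_{j-1}$ and is obtained from it in one of two ways.
\begin{itemize}
\item $T_j=T_{j-1}*_{\bk u}(\bk u\times\Z^k)$, where $u$ is trivial or generates
its own centralizer in $T_{j-1}$.
\item A compact surface of negative Euler characteristic is attached along its
(possibly empty) boundary, and its group has non-abelian image under the
retraction. The closed surface with $\chi=-1$ is excluded.
\end{itemize}
If only the first operation is used, always with $u\ne1$, we call the tower an
\emph{iterated centralizer extension}.
\end{defn}

Lioutikova \cite{Lio} showed that iterated centralizer extensions are \fcs. Our
starting point is the work of Louder and Touikan.

\begin{thm}[\cite{LT}]\label{thm:LT}
Towers are fully \fcs. Some limit groups are not \fcs.
\end{thm}

We show that, for every limit group, the failure disappears in a finite cover.

\begin{mainthm}\label{main:virtual}
Let $L$ be a limit group. Every finite index subgroup of $L$ contains a finite
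index normal subgroup of $L$ that is \fcs.
\end{mainthm}

In particular every limit group has a finite index subgroup without Magnus pairs
(Corollary \ref{cor:magnus}). Theorem \ref{main:virtual} should be compared with
conjugacy separability of limit groups, due to Chagas and Zalesskii \cite{CZ},
and with Wilton's virtual retractions \cite{Wil}. There the finite index
subgroup depends on the elements under consideration, whereas here one subgroup
must work for all of its elements. The property does not pass to subgroups of
finite index, so the subgroup has to be chosen with some care.

It is natural to hope for the full conclusion of Theorem \ref{thm:LT} in a
finite cover. This is false.

\begin{mainthm}\label{main:fully}
Let $\Sigma$ be a closed orientable hyperbolic surface and let $u\in\pi_1\Sigma$
be an indivisible element represented by a filling geodesic. The double
$\pi_1\Sigma*_{\bk u}\pi_1\Sigma$ is a hyperbolic limit group, and none of its
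finite index subgroups is fully \fcs.
\end{mainthm}

One would also like to know for which $L$ the subgroup in Theorem
\ref{main:virtual} can be $L$ itself. There is no effective answer.

\begin{mainthm}\label{main:undecidable}
There is no algorithm that decides, from a finite presentation of a limit group,
whether the group is \fcs. This remains true for hyperbolic limit groups given
by one-relator presentations $\bk{V,s\mid sws^{-1}=w'}$, where $V$ is a free
group and $w,w'\in V$.
\end{mainthm}

Theorem \ref{main:fully} is proved in Section \ref{sec:fully}. Theorem
\ref{main:undecidable} is proved in Section \ref{sec:undecidable}, by realizing
the solutions of a conjugacy version of the Post correspondence problem as the
inseparable pairs of a limit group. The usual version of that problem for free
groups was recently shown to be undecidable by Carvalho \cite{Car}. Theorem
\ref{main:virtual} is proved in Section \ref{sec:virtual}. These three sections
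are independent of each other. In Section \ref{sec:refinements} we deduce the
statement about Magnus pairs, and show that Theorem \ref{main:virtual} does not
extend to finitely presented residually free groups.

Throughout, $\F$ is a non-abelian free group of finite rank, $\F(X)$ is the free
group on $X$, and $[a,b]=aba^{-1}b^{-1}$. Centralizers of non-trivial elements
of limit groups are abelian and malnormal. The \emph{weight} of a non-trivial
element $g$ of a free group is the largest $n$ such that $g$ lies in the term
$\gamma_n$ of the lower central series. The quotients $\gamma_n/\gamma_{n+1}$
are central and torsion-free. Hence non-trivial elements that commute or are
conjugate have the same weight, a product of two conjugates of $g$ is
non-trivial and has the weight of $g$, and non-trivial elements of
$[\ncl g,\F]$ have greater weight than $g$.

\section{A limit group that is not virtually fully \fcs}\label{sec:fully}

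We use the description of homomorphisms to free groups due to Kharlampovich and
Myasnikov and to Sela. See \cite[\S4]{LT} for the translation between towers,
NTQ groups and completions.

\begin{thm}[\cite{KM,Sel}]\label{thm:MR}
For every finitely generated group $L$ there are finitely many homomorphisms
from $L$ to towers such that every homomorphism $L\to\F$ factors through one of
them.
\end{thm}

\begin{lem}\label{lem:criterion}
A finitely generated group $L$ is fully \fcs\ if and only if some homomorphism
from $L$ to a tower is injective on conjugacy classes.
\end{lem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:LT}. For necessity, enumerate the
conjugacy classes of $L$ and let $\psi_k\colon L\to\F$ separate the first $k$ of
them. We can use a fixed target because every free group of finite rank embeds
malnormally in $\F$. Infinitely many $\psi_k$ factor through the same
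homomorphism from Theorem \ref{thm:MR}, and that homomorphism is injective on
conjugacy classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:fully}]
The double $L$ embeds in a centralizer extension of $\pi_1\Sigma$, so it is a
limit group. It is hyperbolic by \cite{BF}. Let $L'\le L$ have finite index. By
a \emph{vertex group} we mean the stabilizer in $L'$ of a vertex of the
Bass--Serre tree of the double. These are fundamental groups of finite covers of
$\Sigma$.

Suppose that $\eta_0\colon L'\to T$ is injective on conjugacy classes, where $T$
is a tower. Let $j$ be least such that the image of every vertex group is
conjugate into $T_j$. Vertex groups are not free, so $j\ge1$. Let
$\eta\colon L'\to T_j$ be $\eta_0$ followed by a retraction. On each vertex group
$\eta$ differs from $\eta_0$ by a conjugation in $T$. Therefore $\eta$ is
injective on vertex groups and on conjugacy classes of elliptic elements, and
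there is a vertex group $Q$ such that $\eta(Q)$ is not conjugate into $T_{j-1}$.

We claim that $\eta(Q)\cap\eta(Q')$ is non-abelian for some vertex group $Q'$
adjacent to $Q$. Consider the tree of the splitting that produces $T_j$ from
$T_{j-1}$. Its edge stabilizers are cyclic or trivial.

\step{Case 1:} \emph{$\eta(Q)$ fixes a vertex.} As $Q$ is neither free nor
abelian, the splitting is a free product with a closed surface group, and
$\eta(Q)$ lies in a conjugate $S$ of that factor. Let $Q'$ be any adjacent
vertex group. The group $\eta(Q')$ is one-ended and meets $S$ non-trivially, so
it lies in $S$. Neither $\eta(Q)$ nor $\eta(Q')$ is free, so both have finite
index in $S$, and the claim follows.

\step{Case 2:} \emph{$\eta(Q)$ fixes no vertex.} Since $Q$ is one-ended, it acts
on its minimal subtree with infinite cyclic edge stabilizers. Such an action is
dual to a non-empty family of disjoint essential simple closed curves on the
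corresponding cover of $\Sigma$ \cite[Theorem III.2.6]{MS}. The preimage of $u$
fills this cover, so one of its components crosses the family. Hence there are
an adjacent vertex group $Q'$ and $u'\in Q\cap Q'$ with $\eta(u')$ hyperbolic.
An edge of the axis of $\eta(u')$ lies in the minimal subtrees of both $\eta(Q)$
and $\eta(Q')$. Its stabilizer is cyclic and meets both of these one-ended
groups non-trivially. So $\eta(Q)\cap\eta(Q')$ contains a hyperbolic element and
a non-trivial elliptic one. It is a non-cyclic subgroup of a hyperbolic surface
group, which proves the claim.

\medskip
Put $J=Q\cap\eta^{-1}(\eta(Q'))$. Every element of $J$ is conjugate in $L'$ to
an element of $Q'$. Adjacent vertices lie in different $L$-orbits, so every
element of $J$ fixes an edge, and is conjugate in $L$ to a power of $u$. Choose
$a,b\in J$ and $\psi\colon L\to\F$ with $\psi([a,b])\neq1$. Then $\psi(a)$ and
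$\psi([a,b])$ both have the weight of $\psi(u)$, which is impossible. Lemma
\ref{lem:criterion} completes the proof.
\end{proof}

\section{Free conjugacy separability is undecidable}\label{sec:undecidable}

One of the examples in \cite{LT} is the double of a free group along a $C$-test
word. In any free quotient its two factors have either conjugate or abelian
images. We will build groups in which the second alternative can be prescribed.

\subsection{Test words in a given coset}

The following is due to Lee \cite[Theorem and Lemma 1]{Lee}, building on Ivanov
\cite{Iva}.

\begin{thm}\label{thm:Lee}
For each $n\ge2$ there is an explicit word $v_n$ with the following properties,
for all $n$-tuples $X,Y$ in $\F$. We have $v_n(X)=1$ if and only if $\bk X$ is
cyclic. If $v_n(X)=v_n(Y)\ne1$ then $X$ and $Y$ are simultaneously conjugate.
Non-trivial values of $v_2$ are not proper powers.
\end{thm}

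Let $K$ be a non-abelian free group with finite basis $S$, and let $N$ be the
normal closure of a finite set $Y_0$. Call $\psi\colon K\to\F$ \emph{regular} if
$\psi(K)$ is non-abelian and $\psi(N)\ne1$.

\begin{prop}\label{prop:test}
Given $c\in K$, one can compute $W\in cN$ such that any two regular
homomorphisms $\psi,\psi'$ with $\psi(W)\sim\psi'(W)$ differ by a conjugation.
\end{prop}

\begin{proof}
For a finite non-empty $Y\subset K$, let $v(Y)\in\ncl Y$ be the value of Lee's
word on the tuple of all $kyk^{-1}$ with $y\in Y$ and $|k|_S\le2$. Suppose that
$\psi(K)$ is non-abelian and $\psi(Y)\neq\{1\}$. By malnormality of
centralizers, the images of the entries with $|k|_S\le1$ generate a non-abelian
group $J$. So $\psi(v(Y))\ne1$. Moreover,
\begin{equation}\label{eq:detect}
\psi(v(Y))\sim\psi'(v(Y))\ \Longrightarrow\
\psi,\psi'\text{ differ by a conjugation.}
\end{equation}
Indeed, after a conjugation $\psi$ and $\psi'$ agree on the whole tuple. Then
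for $s\in S$ the element $\psi(s)^{-1}\psi'(s)$ centralizes $J$, and is trivial.

Now define
\begin{gather*}
e_1=v(Y_0),\qquad e_2=v(\{[e_1,s]:s\in S\}),\qquad
h=c^3e_1c^{-2}e_1^{-1}e_2^2,\\
g=v(\{[h,e_1],[h,e_2]\}),\qquad y=v_2(g^5,h^2g^5h^{-2}).
\end{gather*}
Let $m$ be the length of $y$ as a word in $g$ and $h$, let $C=2m+2$, and put
$W=y^{3C+6}h$. We have $e_1,e_2,g,y\in N$ and $h\in cN$, so $W\in cN$. In the
first two steps below we fix a regular $\psi$ and omit it from the notation.

\step{Step 1:} \emph{$g$ and $h$ do not commute.} The elements $e_1,e_2$ are
non-trivial and have different weights, so they do not commute. Suppose $h=1$.
Then $c\ne1$, and by the theorem of Lyndon and Sch\"utzenberger \cite{LSz} on
the equation $x_1^3x_2^2x_3^2=1$, the elements $c$, $e_1ce_1^{-1}$, $e_2$
commute. Thus $c$ commutes with $e_1$ and $e_2$, a contradiction. So $h\ne1$,
and $h$ fails to commute with $e_1$ or with $e_2$. It follows that $g$ is
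non-trivial, and it has greater weight than $h$.

\step{Step 2:} \emph{After conjugating $\psi$, the word $y$ is cyclically
reduced and $|h|\le C|y|$.} In the Cayley tree of $\F$ write $\ell(x)$ and $A_x$
for the translation length and axis of $x$. The axes of non-commuting $x,x'$
overlap in length less than $\ell(x)+\ell(x')$. Put $d=d(A_g,A_h)$ and
$\delta=d(A_g,h^2A_g)$. If $d>0$ then $\delta=2d+2\ell(h)$. If $d=0$ then
$\delta\ge2\ell(h)-(\ell(g)+\ell(h))$. In both cases
$\ell(g)+\delta\ge\ell(h)+d$.

The cyclically reduced form of $v_2$ involves both variables. The lines $A_g$
and $h^2A_g$ overlap in length less than $2\ell(g)$. So each syllable
contributes at least $5\ell(g)-4\ell(g)$ to $\ell(y)$, and each passage between
syllables contributes $\delta$. Hence
\[
\ell(y)\ge2\ell(g)+2\delta\ge\ell(g)+\ell(h)+d.
\]
A vertex of $A_g$ nearest to $A_h$ is therefore moved at most $2\ell(y)$ by $g$
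and by $h$, and so lies within $m\ell(y)$ of $A_y$. Its projection to $A_y$ is
moved at most $C\ell(y)$ by $h$. Conjugate this projection to the identity
vertex.

\step{Step 3:} \emph{Comparing periodic words}, in the manner of \cite{Iva}.
Cyclically reducing $y^{3C+6}h$ removes at most $(C+2)|y|$ letters of the power
of $y$. Indeed at most $|h|$ of them cancel against $h$, and after that fewer
than $|y|$ can cancel at each end, because $y\not\sim y^{-1}$. So the cyclic
word $\psi(W)$, of length $\lambda$ say, consists of a $\psi(y)$-periodic arc of
length at least $(2C+4)\ell(\psi(y))$ and an arc of length at most
$C\ell(\psi(y))$.

If $\psi'(W)\sim\psi(W)$, the same cyclic word has such a decomposition for
$\psi'$. Both periods are at most $\mu=\lambda/(2C+4)$. The two periodic arcs
meet in at most two arcs, of total length at least $\lambda-2C\mu=4\mu$. One of
these has length at least $2\mu$, hence at least the sum of the periods. Neither
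$\psi(y)$ nor $\psi'(y)$ is a proper power, so the Fine--Wilf periodicity lemma
gives $\psi(y)\sim\psi'(y)$. By Theorem \ref{thm:Lee} and uniqueness of roots,
$\psi(g)\sim\psi'(g)$. Now apply \eqref{eq:detect} to $g$.
\end{proof}

\subsection{Limit groups with prescribed inseparable pairs}

\begin{lem}\label{lem:parse}
Let $A,B,U$ be free groups, let $f\colon A\to U$ be injective, and let
$r_1,\dots,r_m\in U\setminus\{1\}$. Define
\[
\theta\colon A*B*\F(q_1,\dots,q_m)\to U*B*\F(y_1,z_1,\dots,y_m,z_m)
\]
to be $f$ on $A$, the identity on $B$, and
$q_j\mapsto y_jr_jy_j^{-1}z_jr_jz_j^{-1}$. Then $\theta$ is injective. If $k$ is
not conjugate into $A$, then $\theta(k)$ is not conjugate into $U$, and
$\theta(k)\sim\theta(k')$ implies $k\sim k'$.
\end{lem}

\begin{proof}
Write a conjugate of $k$ as a cyclically reduced product of non-trivial elements
of $A$, no two adjacent, and of letters from the bases of the other factors.
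Substituting produces no cancellation. In the resulting cyclic word, the blocks
$\theta(q_j)$ start exactly at the occurrences of $y_jr_jy_j^{-1}$, and the
blocks $\theta(q_j)^{-1}$ start exactly at those of $z_jr_j^{-1}z_j^{-1}$. As
$f$ is injective, the original cyclic word can be read off. All the assertions
follow.
\end{proof}

\begin{thm}\label{thm:realize}
Let $f_1,f_2\colon A\to E$ be homomorphisms between non-trivial free groups of
finite rank, with $f_2$ injective. One can compute a hyperbolic limit group
$L=\bk{V,s\mid sws^{-1}=w'}$, with $V$ free, and embeddings
$\alpha,\beta\colon A\to L$ with the following property. Up to conjugating each
element, the non-conjugate inseparable pairs of $L$ are exactly
\[
\{\alpha(k),\beta(k)\},\qquad 1\ne k\in A,\quad f_1(k)\sim f_2(k).
\]
\end{thm}

\begin{proof}
Replacing each basis element of $E$ by a commutator of two new letters is
injective on conjugacy classes. So we may assume that $f_1$ and $f_2$ take values
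in $[E,E]$. Let $\{a_i\}$ be a basis of $A$, and write each
$f_1(a_i)^{-1}f_2(a_i)$ as a product of $n\ge2$ commutators. Put
\[
D=\F(a_i,d_{ij},e_{ij}),\qquad b_i=a_i\prod_{j=1}^n[d_{ij},e_{ij}].
\]
There is $\tau\colon D\to E$ with $\tau(a_i)=f_1(a_i)$ and $\tau(b_i)=f_2(a_i)$.
As $\tau$ is non-trivial, we can find a basis $\Delta$ of $D$ with
$1\notin\tau(\Delta)$. Let $X$ be a basis of $E$, and define finite subsets of
$D*E$ by
\[
R_0=\{x^{-1}\tau(x):x\in\Delta\},\qquad
R=R_0\cup\{[r,x]:r\in R_0,\ x\in\Delta\cup X\}.
\]
A hyperbolic element of a free product commutes with no non-trivial element of a
factor, so $1\notin R$. Let $E'$ be a copy of $E$, and let $r'\in D*E'$
correspond to $r$. With $r$ ranging over $R$, put
\[
K=A*\F(c,p_r,q_r),\qquad V=D*E*E'*\F(c,c',p_r,q_r,y_r,z_r,y_r',z_r'),
\]
and define $\alpha,\beta\colon K\to V$ by
\[
\begin{array}{c|cccc}
 &a_i&c&p_r&q_r\\ \hline
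\alpha&a_i&c&p_r&y_rry_r^{-1}z_rrz_r^{-1}\\
\beta&b_i&c'&y_r'r'(y_r')^{-1}z_r'r'(z_r')^{-1}&q_r
\end{array}
\]
Let $N$ be the normal closure in $K$ of all the $p_r$ and $q_r$. Let $W\in cN$
be given by Proposition \ref{prop:test}, and set
\[
L=\bk{V,s\mid s\,\alpha(W)s^{-1}=\beta(W)}.
\]
The exponent sums of $(c,c')$ in $\alpha(W)$ and $\beta(W)$ are $(1,0)$ and
$(0,1)$. So these elements generate non-conjugate maximal cyclic subgroups of
$V$, and $L$ is hyperbolic \cite{BF}.

\step{Step 1:} \emph{As $k$ ranges over representatives of the non-trivial
conjugacy classes of $K$, the elements $\alpha(k),\beta(k)$ are non-trivial and
pairwise non-conjugate in $V$.} Both maps have the form considered in Lemma
\ref{lem:parse}, with $U=D*E*E'$. That lemma, together with the retraction
$V\to A$ killing the other generators, shows that each of them is injective on
conjugacy classes. Suppose $\alpha(k)\sim\beta(k')$. The word $\alpha(k)$
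involves none of $c',q_r,y'_r,z_r'$, so $k'$ is conjugate into $A$. By the lemma
so is $k$. Killing the $a_i$ kills $\alpha(A)$ and is injective on $\beta(A)$.
Hence $k'=1$.

\step{Step 2:} \emph{$L$ embeds in a tower.} Consider the HNN extensions
\[
G=\bk{V,t\mid t\alpha(k)t^{-1}=\beta(k)},\qquad
T=\bk{L,t\mid t\alpha(k)t^{-1}=\beta(k)},
\]
where $k$ runs over the basis of $K$. In $G$, the relations for $c$, $p_r$ and
$q_r$ eliminate the generators $c'$, $p_r$ and $q_r$. The remaining relations are
$\prod_j[d_{ij},e_{ij}]=[a_i^{-1},t]$. Each attaches a surface to a free group,
and there is a retraction with $d_{i1}\mapsto a_i^{-1}$, $e_{i1}\mapsto t$ that
kills the other $d_{ij},e_{ij}$. So $G$ is a tower. It has $\bk c$ as a free
factor, and $\alpha(W)$ has exponent sum one in $c$, so $\alpha(W)$ generates its
own centralizer. Finally, $T$ is obtained from $G$ by adjoining the element
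$t^{-1}s$, subject only to commuting with $\alpha(W)$. Thus $T$ is a tower.
Towers are limit groups, so $L$ is one too.

\step{Step 3:} \emph{Every non-conjugate inseparable pair is on the list.} By
Theorem \ref{thm:LT} such a pair is conjugate in $T$. Elements of the base of an
HNN extension are conjugate in the extension exactly when they are joined by a
chain of conjugations in the base and applications of the defining isomorphism
or its inverse \cite[\S IV.2]{LS}. Apply this to $V\le L$ and to $L\le T$, and
use Step 1. We find that $\alpha(k)\sim\beta(k)$ in $L$ if and only if $k$ is
conjugate to a power of $W$. We also find that our pair is, up to conjugacy,
$\{\alpha(k),\beta(k)\}$ for some $k\in K$ not conjugate to a power of $W$.

Define $\sigma\colon L\to E*E'*\F(c',q_r,y_r',z_r',s)$ as follows. It is $\tau$
on $D$, it kills $p_r,y_r,z_r$, and it fixes the generators of the target. This
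determines $\bar w=\sigma\beta(W)$, and we put $\sigma(c)=s^{-1}\bar ws$. Since
$\sigma$ kills $R$, the map $\sigma\alpha$ kills $N$. So
$\sigma\alpha(W)=\sigma(c)$, and the relation of $L$ is respected.

For $r\in R_0$ the element $\sigma(r')$ is hyperbolic in $E*E'$, and it follows
that $\sigma(r')\ne1$ for all $r\in R$. As $f_2$ is injective, Lemma
\ref{lem:parse} applies to $\sigma\beta$, with $U=E*E'$. Now
$\sigma\alpha(k)\in E*s^{-1}\bk{\bar w}s$ is conjugate to $\sigma\beta(k)$, which
does not involve $s$. So $\sigma\beta(k)$ is conjugate into $E$ or into
$\bk{\bar w}$. By the lemma, $k$ is conjugate into $A$ or to a power of $W$. The
second possibility has been excluded, so we may take $k\in A$. Then
$f_1(k)=\sigma\alpha(k)$ and $f_2(k)=\sigma\beta(k)$ are conjugate in the target
of $\sigma$, hence in its free factor $E$.

\step{Step 4:} \emph{Every pair on the list is non-conjugate and inseparable.}
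Let $1\ne k\in A$ satisfy $f_1(k)\sim f_2(k)$. The exponent sum of $c$ shows that
$k$ is not conjugate to a power of $W$, so $\alpha(k)\not\sim\beta(k)$ in $L$.
Let $\psi\colon L\to\F$. If $\psi\alpha$ and $\psi\beta$ are both regular, then
$\psi\alpha(k)\sim\psi\beta(k)$ by Proposition \ref{prop:test}.

Suppose $\psi\alpha$ is not regular. Then the elements $\psi\alpha(q_r)$ commute
with each other. Each is a product of two conjugates of $\psi(r)$, so all the
non-trivial elements of $\psi(R)$ have the same weight. Hence $\psi([r,x])=1$ for
all $r\in R_0$ and $x\in\Delta\cup X$. If $\psi(r)\neq1$ for some $r\in R_0$, then
$\psi(D)$ is abelian, so $\psi(a_i)=\psi(b_i)$ and $\psi\alpha(k)=\psi\beta(k)$.
Otherwise $\psi=\psi\tau$ on $D$, and
\[
\psi\alpha(k)=\psi f_1(k)\sim\psi f_2(k)=\psi\beta(k).
\]
If $\psi\beta$ is not regular, the same argument applies to the elements
$\psi\beta(p_r)$ and to $E'$.
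\end{proof}

\subsection{The correspondence problem up to conjugacy}

Carvalho \cite{Car} proved that solvability of $f_1(k)=f_2(k)$, $k\neq1$, is
undecidable in free groups, even with $f_2$ injective. We need the version with
conjugacy in place of equality; for free monoids see \cite{FHHS}. Like Carvalho
we use a graph with two labellings, and a step counter to prevent unwanted
repetitions. The arithmetic encoding of machines goes back to Minsky \cite{Min}
and Conway \cite{Con}.

\begin{prop}\label{prop:pcp}
Given homomorphisms $f_1,f_2\colon A\to E$ of free groups of finite rank with
$f_2$ injective, it is undecidable whether $f_1(k)\sim f_2(k)$ for some $k\ne1$.
\end{prop}

\begin{proof}
Consider a two-counter machine whose instructions increment a counter, decrement
a positive counter, branch according to whether a counter is zero, or halt. It is
undecidable whether such a machine halts when started with empty counters
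\cite{Min}.

Record the counters as the $2$-adic and $3$-adic valuations of an integer $n$
prime to $7$. Let increments multiply $n$ by $10$ or $15$, decrements by $5/2$ or
$5/3$, and tests by $5$. Let halting replace $n$ by $1$ and return to the first
instruction. The residue of $n$ modulo $42$ determines whether an instruction can
be executed, and which instruction comes next.

Take as \emph{states} the pairs consisting of an instruction and a residue, the
latter recording the previous value of $n$ modulo $42$. Each state $i$ has an
affine map $n\mapsto\lambda_in+\mu_i$. There are \emph{arrows} $i\to j$, at most
one for each ordered pair, with labels $r_{ij}\in\{1,\dots,41\}$ prime to $7$ such
that $\lambda_ir_{ij}\in\Z$. Arrows leaving the same state have distinct labels.
A configuration $(i,n)$, with $n\in\Z$, \emph{moves} to $(j,\lambda_in+\mu_i)$ if
$n\equiv r_{ij}\pmod{42}$. Fix a state $i_0$ for the first instruction, and keep
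only the states that can be reached from it by arrows.

If the machine halts, the orbit of $(i_0,1)$ is eventually periodic. Conversely,
all moves except halting increase the $5$-adic valuation of $n\ne0$. So a periodic
orbit contains a halting move. It then follows the computation from empty
counters until the next halting move. Thus there is a periodic orbit if and only
if the machine halts.

Build a connected graph $\Gamma$ from an oriented cycle $C_i$ for each state, with
vertices $(i,0),\dots,(i,41)$, and an edge $e_{ij}$ from $(i,r_{ij})$ to $(j,0)$
for each arrow. Let $E$ be free on a letter $a$ and a letter $q_i$ for each state.
Label the edges in two ways:
\[
\begin{array}{c|ccc}
 &(i,r)\to(i,r+1),\ r<41&(i,41)\to(i,0)&e_{ij}\\ \hline
f_1&1&a^{42\lambda_i}&a^{\lambda_ir_{ij}+\mu_i}q_j\\
f_2&a&a&q_i
\end{array}
\]
This defines $f_1,f_2\colon A=\pi_1\Gamma\to E$. The second labelling is an
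immersion into a rose, so $f_2$ is injective. The path from $(i,0)$ with
$f_2$-label $a^nq_i$ has $f_1$-label $a^{n'}q_j$, where $(i,n)$ moves to $(j,n')$.
So a periodic orbit gives a non-trivial loop whose two labels are conjugate.

Conversely, let $k$ be a non-trivial cyclically reduced loop with
$f_1(k)\sim f_2(k)$. No $\lambda_i$ equals $1$, so $k$ does not lie in a cycle
$C_i$. Write $k=\prod_{t\in\Z/m}\gamma_te_t^{\epsilon_t}$, where $e_t$ is an arrow
edge, $\epsilon_t=\pm1$, and $\gamma_t$ is a path in $C_{i(t)}$ with $f_2$-label
$a^{n_t}$. The word $f_2(k)$ is cyclically reduced and has $m$ letters
$q_i^{\pm1}$. The word $f_1(k)$ has $m$ such letters before reduction, so none of
them cancels. Hence there is $d$ such that, for every $t$, the $t$-th such letter
of $f_1(k)$ and the power of $a$ preceding it agree with those in position $t+d$
of $f_2(k)$.

Suppose $\epsilon_{t-1}=1$ and $\epsilon_t=-1$. Then $\gamma_t$ is a loop at
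$(i(t),0)$, and $f_1(k)$ contains
$q_{i(t)}a^{\lambda_{i(t)}n_t}q_{i(t)}^{-1}$. So $\lambda_{i(t)}n_t\ne0$. The
position $t+d$ has the same pattern of signs, and $n_{t+d}=\lambda_{i(t)}n_t$ has
greater $5$-adic valuation than $n_t$. Repeating this $m$ times gives a
contradiction. So all the $\epsilon_t$ are equal, and after inverting $k$ if
necessary they equal $1$. Then $(i(t),n_t)$ moves to $(i(t+d),n_{t+d})$ for every
$t$, and there is a periodic orbit.
\end{proof}

Theorem \ref{main:undecidable} follows from Theorem \ref{thm:realize} and
Proposition \ref{prop:pcp}.

\section{Limit groups are virtually \fcs}\label{sec:virtual}

By \cite{KM}, every limit group embeds in an iterated centralizer extension
\[
\F=G_0\le\dots\le G_n=G,\qquad G_j=G_{j-1}*_{\bk{u_j}}P_j,
\]
with $P_j$ free abelian of rank at least two. (An extension of a non-cyclic
centralizer can be absorbed into the step that created that centralizer.) The
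non-cyclic maximal abelian subgroups of $G$ are the conjugates of the $P_j$.

Choose retractions $\rho_j\colon G_j\to G_{j-1}$, and let
$\phi=\rho_1\cdots\rho_n\colon G\to\F$. We can arrange that $\phi$ kills no
element of any prescribed finite subset of $G\setminus\{1\}$; see
\cite[\S4]{LT}. We always assume $\phi(u_j)\ne1$ for all $j$. Put
$A_j=P_j\cap\ker\rho_j$, so that $P_j=\bk{u_j}\times A_j$. For $J\le G$ and
$F\le\F$, write
\[
J[F]=J\cap\phi^{-1}(F).
\]
In the Bass--Serre tree of $G_j$, call the cosets of $G_{j-1}$ \emph{white}
vertices and the cosets of $P_j$ \emph{black} vertices.

We will first construct finite index subgroups $H\le G$ that are \fcs. Then we
will arrange that $H$ fuses no conjugacy classes of its intersection with a given
limit group.

\subsection{Finite covers of iterated centralizer extensions}

\begin{lem}\label{lem:pullback}
If $F\le\F$ has finite index, then $G[F]$ is a tower.
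\end{lem}

\begin{proof}
The group $G_j[F]$ contains $\ker\rho_j$. This kernel is transitive on the white
vertices, and its stabilizer at a black vertex is transitive on the edges there.
So $G_j[F]$ is a star of groups with centre $G_{j-1}[F]$. The edge groups are
intersections of $G_{j-1}[F]$ with conjugates of the malnormal subgroup
$\bk{u_j}\le G_{j-1}$. They are pairwise non-conjugate cyclic centralizers in
$G_{j-1}[F]$. Each leaf group is the direct product of its edge group with a
conjugate of $A_j$. The lemma follows by induction on $j$.
\end{proof}

\begin{defn}
A finite index normal subgroup $J$ of $G_j$ is \emph{good} if $J[F]$ is \fcs\ for
every finite index normal subgroup $F$ of $\F$.
\end{defn}

If $J$ is good, then $J$ is \fcs\ and all these $J[F]$ are good. Here is the
inductive step. We drop subscripts and write $G=M*_{\bk u}P$, with retraction
$\rho\colon G\to M$, with $P=\bk u\times A$, and with Bass--Serre tree $\tree$.

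\begin{prop}\label{prop:step}
Let $K$ be a finite index normal subgroup of $G$ that contains a good subgroup
$M^\circ$ of $M$. Then $K$ contains a good subgroup $K^*$ of $G$ with
$M^\circ\cap\ker\phi\le K^*$ and $K\cap A\le K^*$.
\end{prop}

\begin{proof}
Choose $m\geq1$ with $u^m\in M^\circ$. By M.~Hall's theorem, $\phi(u^m)$ belongs
to a basis of a finite index subgroup of $\F$. Let $F^\circ$ be the normal core of
that subgroup, and put $M'=M^\circ[F^\circ]$. Then
$\bk u\cap\phi^{-1}(F^\circ)=\bk u\cap M'$. The image of this group under $\phi$
is a free factor of $F^\circ$, so $M'$ retracts onto $\bk u\cap M'$.

Put $K'=K\cap\rho^{-1}(M')$ and $B'=K'\backslash\tree$, and let
\[
K^*=\ker\big(K'\to\pi_1B'\to H_1(B';\Z/2)\big).
\]
Thus $B^*=K^*\backslash\tree$ is the mod $2$ homology cover of the finite graph
$B'$. The group $K^*$ is generated by the squares and the elliptic elements of
$K'$. So it is normal in $G$, and it contains $M'$ and $K\cap A$.

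It remains to show that $H=K^*[F]$ is \fcs\ for every finite index normal subgroup
$F$ of $\F$. As $\phi(K^*)\le F^\circ$, we may assume $F\le F^\circ$. Let
$B=H\backslash\tree$. For $J\in\{K',K^*,H\}$ we have $J\cap M=\rho(J)$. This group
is $M'$ or $M'[F]$, so it is \fcs. Define the \emph{$J$-colour} of a black vertex
$gP$ to be the double coset $\rho(J)\rho(g)\bk u\subset M$. It depends only on the
$J$-orbit of the vertex. We record four facts.
\begin{enumerate}
\item[(a)] The map $\rho$ sends the $J$-stabilizer of each white vertex
isomorphically onto $\rho(J)$. This follows from the normality of $J$.
\item[(b)] Distinct edges at a white vertex of $J\backslash\tree$ lead to black
vertices of distinct $J$-colours. Indeed, by (a) these edges correspond to the
double cosets $\rho(J)\backslash M/\bk u$. In particular $J\backslash\tree$ has no
multiple edges.
\item[(c)] The map $B\to B^*$ is injective on white vertices. Indeed, by (a) the
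$K^*$-stabilizer of a white vertex maps onto $\phi(K^*)$, and $H$ contains
$K^*\cap\ker\phi$.
\item[(d)] The groups $H$ and $G[F]$ have the same edge stabilizers. Indeed both
are normal in $G$, and $\bk u\cap\phi^{-1}(F)\le M'\le K^*$.
\end{enumerate}

Realize $G$ by a graph of spaces $X$, made of a complex for $M$, a torus $Z$ for
$P$, and a cylinder attached to $Z$ along an embedded circle. Let
$X_H\to X^*\to X'\to X$ be the covers corresponding to $H\le K^*\le K'\le G$. We
need two kinds of homomorphisms.

\step{Cuts.} We use the familiar walls in the mod $2$ homology cover of a graph;
compare \cite{AGS}. For vertices $v,v'$ of $B^*$, let $z(v,v')\in C_1(B';\Z/2)$ be
the projection of a path from $v$ to $v'$. It is independent of the path, and is
non-zero if $v\ne v'$. An edge $e$ of $B'$ divides the vertices of $B^*$ into two
sides, with $v,v'$ on opposite sides if $e$ occurs in $z(v,v')$. The edges that
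join the two sides are exactly the lifts of $e$.

The group $K'$ retracts onto $\bk u\cap M'$, and hence, by normality, onto each of
its edge groups. So $X'$ retracts onto the middle circle of the cylinder over $e$.
Choose one side and call it the \emph{retained} side. Map $X^*$ to $X'$ by the
covering projection on the retained side, and by the projection followed by this
retraction on the other side. The two definitions agree on the circles where the
sides meet. We call the induced homomorphism $\theta\colon K^*\to K'$ a \emph{cut
along $e$}.

\step{Turns.} For a black vertex $b$ of $B$, let $Z_b\subset X_H$ be its torus,
and let $\partial_b\subset Z_b$ be the union of the disjoint parallel circles
along which cylinders are attached. Put
\[
\Lambda=\bigoplus_bH_1(Z_b,\partial_b).
\]
The summand for $b$ is an extension of $\widetilde H_0(\partial_b)$ by the
quotient of $\pi_1Z_b$ by the edge group, and this quotient embeds in $P/\bk u$.
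So $\Lambda$ is free abelian of finite rank. Let $Z_\Lambda$ be a based torus with
fundamental group $\Lambda$. There is a map $X_H\to Z_\Lambda$ that sends the
cylinders and the white vertex spaces to the base point, and induces the inclusion
$H_1(Z_b,\partial_b)\to\Lambda$ for each $b$. Together with the covering
projection it gives a map
\[
X_H\to X\cup(Z\times Z_\Lambda)\subset X\times Z_\Lambda.
\]
Let $\iota\colon H\to\widehat G=M*_{\bk u}(P\times\Lambda)$ be the induced
homomorphism. If $\pi\colon\widehat G\to G$ kills $\Lambda$, then $\pi\iota$ is the
inclusion. Lifting to universal covers gives an $\iota$-equivariant section
$\sigma\colon\tree\to\widehat\tree$ of the map of Bass--Serre trees induced by
$\pi$.

Let $\omega\colon\widehat G\to\Lambda$ be the retraction that kills $G$. It defines
a function on the edge set $\widehat G/\bk u$ of $\widehat\tree$, and translation
by an element of $\widehat G$ changes this function by a constant. For distinct
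edges $\varepsilon,\varepsilon'$ at a black vertex of $\tree$, define the
\emph{turn}
\[
\tau(\varepsilon,\varepsilon')=
\omega(\sigma\varepsilon')-\omega(\sigma\varepsilon)\in\Lambda.
\]
Let $b$, $e$, $e'$ be the images in $B$ of the vertex and the two edges. The turn
is the class in $H_1(Z_b,\partial_b)$ of a path that lifts to a path between the
attaching lines of $\varepsilon$ and $\varepsilon'$. Its boundary is $e'-e$. If
$e=e'$, it is the class of an element of $\pi_1Z_b$ outside the edge group. So the
turn is never zero, it determines $b$, and it determines whether $e=e'$. If
$e\ne e'$ it also determines $e$.

\medskip
Now let $x,y\in H$ be inseparable in $H$. Their images under any homomorphism from
$H$ to a \fcs\ group are conjugate. The group $\pi^{-1}(G[F])$ contains $\iota(H)$,
and it is a tower by Lemma \ref{lem:pullback} applied to $\widehat G$ and
$\phi\pi$. So by Theorem \ref{thm:LT} there is $\hat g$ with
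\[
\iota(y)=\hat g\,\iota(x)\,\hat g^{-1},\qquad g=\pi(\hat g)\in G[F],\qquad
y=gxg^{-1}.
\]
We may assume $x\ne1$. We must show that $x\sim y$ in $H$.

\step{Case 1:} \emph{$x$ fixes a white vertex.} It is enough to show that $x$ and
$y$ fix white vertices in the same $K^*$-orbit. For then, by (c), we may conjugate
$y$ in $H$ so that they fix the same white vertex. Since $\rho(H)$ is \fcs, (a)
shows that they are conjugate in its stabilizer.

Suppose first that $x$, and hence $y$, fixes no edge. Let $v,v'\in B^*$ be the
images of their fixed vertices. If $v\ne v'$, let $\theta$ be the cut along an edge
of $z(v,v')$, retaining the side of $v$. In $G$ we have $\theta(x)\sim x$, while
$\theta(y)$ is conjugate into $\bk u$. So $\theta(x)\not\sim\theta(y)$ in the tower
$G$, a contradiction.

Suppose next that $x$ fixes an edge. As $P$ is abelian, $x$ fixes a black vertex and
all its neighbours, and so does $y$. Let $v,v'\in B^*$ be the images of these black
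vertices. It suffices to show that $v=v'$. If not, $z(v,v')$ is a non-zero chain
whose boundary is supported on black vertices. So it contains two edges at some
white vertex. By (b), one of them leads to a black vertex whose $K'$-colour differs
from that of $v$. Let $\theta$ be the cut along this edge, retaining the side of
$v$. Write the colour of $v$ as $M'm_1\bk u$ and the other colour as $M'm_2\bk u$.
In $M'$, the element $\rho\theta(x)$ is conjugate to a non-trivial element of
$m_1\bk um_1^{-1}$, and $\rho\theta(y)$ is conjugate into $m_2\bk um_2^{-1}$. As
$\bk u$ is malnormal in $M$, these elements are not conjugate in $M'$. But $M'$ is
\fcs, a contradiction.

\step{Case 2:} \emph{$x$ fixes only a black vertex.} The same holds for $y$. Let
$b,b'\in B$ be the images of the two fixed vertices. Then $\omega\iota(x)$ and
$\omega\iota(y)$ are non-zero elements of the summands of $\Lambda$ for $b$ and
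$b'$. They are equal, so $b=b'$. After conjugating $y$ in $H$, the elements $x$ and
$y$ lie in the same conjugate of $P$. That subgroup is abelian and malnormal in $G$,
so $x=y$.

\step{Case 3:} \emph{$x$ is hyperbolic.} The section $\sigma$ carries the axes of
$x$ and $y$ to those of $\iota(x)$ and $\iota(y)$. So
$\hat g\sigma(\varepsilon)=\sigma(g\varepsilon)$ for every edge $\varepsilon$ of the
axis of $x$, and $g$ preserves all the turns along this axis. It suffices to find
such an edge with $g\varepsilon\in H\varepsilon$, since then $g\in H$ by (d).

If the two edges of some turn of the axis have distinct images in $B$, the turn
determines those images and we are done. Otherwise all white vertices of the axis of
$x$ have the same image $v\in B$. Likewise those of the axis of $y$ have the same
image $v'$. Let $\varepsilon$ be an edge of the axis of $x$. The black ends of
$\varepsilon$ and $g\varepsilon$ have the same image $b\in B$. If $v=v'$, then
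$g\varepsilon\in H\varepsilon$ by (b).

Suppose $v\ne v'$. Pass to $B^*$, keeping the same names for vertices. By (c), $v$
and $v'$ are distinct neighbours of $b$. The edges joining them to $b$ have distinct
images $e,e'$ in $B'$, since $B^*\to B'$ is a covering. By (b), $e$ and $e'$ have
distinct white ends. So no edge at $v$ lies over $e'$, and the edge from $v'$ to $b$
is the only edge at $v'$ over $e'$. Let $\theta$ be the cut along $e'$, retaining
the side of $v$.

The conjugacy class of $x$ is represented by a loop in $X^*$ lying over the star of
$v$. This star is on the retained side, so $\theta(x)\sim x$ is hyperbolic. The
class of $y$ is represented by a loop over the star of $v'$, in which $b$ is the
only retained vertex. The image of this loop in $X'$ lies in the union of the
cylinder over $e'$ and the adjacent torus. So $\theta(y)$ is elliptic, and
$\theta(x)\not\sim\theta(y)$ in the tower $G$. This contradiction finishes the
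proof.
\end{proof}

\begin{cor}\label{cor:ice}
Every finite index normal subgroup $K$ of $G=G_n$ contains a finite index normal
subgroup $H$ of $G$ that is \fcs\ and contains $K\cap A_j$ for every $j$.
\end{cor}

\begin{proof}
The subgroup $K\cap G_0$ is good, since its subgroups are free. Apply Proposition
\ref{prop:step} to $K\cap G_1,\dots,K\cap G_n$ in turn, and note that
$A_j\le\ker\phi$.
\end{proof}

\subsection{Passing to a finitely generated subgroup}

Let $L\le G$ be finitely generated. By Dahmani \cite{Dah}, $G$ is hyperbolic
relative to $P_1,\dots,P_n$, and $L$ is relatively quasiconvex. The conjugates of
the $P_j$ that meet $L$ non-trivially therefore fall into finitely many
$L$-conjugacy classes \cite[Theorem 3.6]{MM}. Choose representatives
$Q_1,\dots,Q_k$ and put $D_i=L\cap Q_i$.

We need finite quotients of $G$ in which $L$ meets each $Q_i$ in exactly the image
of $D_i$, and in which the images of the $P_j$ are prescribed. We follow the method
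of Manning and Mart\'inez-Pedroza \cite{MM}, and use the results listed below. For
finite index subgroups $N_j\le P_j$, the \emph{filling} $\bar G$ is the quotient of
$G$ by the normal closure of the $N_j$. Bars denote images in $\bar G$. We write
$N_i'\le Q_i$ for the conjugate of the appropriate $N_j$. A statement holds for
\emph{long} fillings if it holds whenever the $N_j$ avoid a certain finite subset of
$G\setminus\{1\}$.

\begin{enumerate}
\item[(F1)] There are finite index subgroups $R_i\le Q_i$ containing $D_i$ with the
following properties. The group $L^+=\bk{L,R_1,\dots,R_k}$ is relatively
quasiconvex. It is the amalgam of $L$ with the $R_i$ along the $D_i$. The groups
$R_i=L^+\cap Q_i$ represent its conjugacy classes of infinite maximal parabolic
subgroups. (\cite[Theorem 1.1]{MP}, iterated as in \cite[\S3]{MM}.)
\item[(F2)] For long fillings, each $P_j/N_j$ embeds in $\bar G$, and $\bar G$ is
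hyperbolic. (Groves--Manning and Osin; see \cite[\S4]{MM}.)
\item[(F3)] Fix a finite subset of $G\setminus L^+$. For long fillings with
$N_i'\le R_i$ for all $i$, the group $\bar L^+$ is quasiconvex, it is naturally
isomorphic to $L^+/\ncl{N_1',\dots,N_k'}$, and it misses the image of the finite
subset. (\cite[Propositions 4.3--4.5]{AGM}.)
\item[(F4)] There are finite index subgroups $\dot P_j\le P_j$ such that $\bar G$ is
hyperbolic and virtually compact special whenever $N_j\le\dot P_j$ for all $j$.
(Limit groups are virtually compact special \cite[Chapter 18]{Wis}; apply
\cite[Theorem 15.6]{Wis} or \cite[Theorem 2]{Ein}.) Quasiconvex subgroups of such a
group $\bar G$ are separable \cite{HW}.
\end{enumerate}

For an abelian group $P$, let $P^d$ denote the subgroup of $d$-th powers.

\begin{lem}\label{lem:filling}
Let $G^\circ$ be a finite index normal subgroup of $G$. There is $d\ge1$ such that,
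for any finite index subgroups $N_j\le P_j^d$, some finite index normal subgroup
$K\le G^\circ$ of $G$ contains all the $N_j$ and satisfies
\[
Q_i\cap LK=D_iN_i'\qquad(1\le i\le k).
\]
\end{lem}

\begin{proof}
In (F3) take a set of representatives of the non-trivial cosets of each $R_i$ in
$Q_i$. Choose $d$ so that $P_j^d\le G^\circ$, $Q_i^d\le R_i$, and (F2)--(F4) apply
whenever $N_j\le P_j^d$. Then $\bar L^+\cap\bar Q_i=\bar R_i$.

By (F1), the quotient map $R_i\to R_i/D_iN_i'$ extends to a homomorphism on $L^+$
that kills $L$ and the other groups $R_{i'}$. By (F3) it factors through
$\bar L^+$. Its kernel $J_i$ has finite index in $\bar L^+$, so $J_i$ is
quasiconvex, and hence separable in $\bar G$. Moreover $\bar L\le J_i$ and
$J_i\cap\bar Q_i=\bar D_i$.

The groups $\bar Q_i$ are finite. So there is a finite index normal subgroup
$\bar K$ of $\bar G$, contained in the image of $G^\circ$, such that
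$J_i\bar K\cap\bar Q_i=\bar D_i$ for all $i$. Let $K$ be its preimage in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:virtual}]
Embed $L$ in $G$ as above, and let $L_0\le L$ have finite index. By Wilton's theorem
\cite{Wil}, some finite index subgroup of $G$ containing $L$ admits a retraction $r$
onto $L$. Let $G^\circ$ be the normal core of $r^{-1}(L_0)$ in $G$, and let $d$ be
given by Lemma \ref{lem:filling}.

Choose $\phi$ so that it kills none of the $u_j$ and none of the groups $D_i$. There
is then $l\ge1$ such that each $D_i$, once conjugated into the appropriate $P_j$,
meets the coset $u_j^lA_j$. Put
\[
N_j=\bk{u_j^{dl}}\times A_j^d.
\]
For any $a\in A_j$, the group $N_j$ is generated by $(u_j^la)^d$ and $A_j^d$. So
$N_i'$ is contained in the product of $D_i$ and the conjugate of $A_j^d$ that lies
in $Q_i$.

Let $K$ be given by Lemma \ref{lem:filling}, and let $H\le K$ be given by Corollary
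\ref{cor:ice}. As $H$ contains all the conjugates of the $A_j^d$, we obtain
\begin{equation}\label{eq:tidy}
Q\cap LK\subset(L\cap Q)(H\cap Q)
\end{equation}
for $Q=Q_i$. Conjugating by $L$, the same holds for every non-cyclic maximal abelian
subgroup $Q$ of $G$ that meets $L$ non-trivially.

The group $L\cap H$ is normal of finite index in $L$, and lies in $L_0$. Let $x,y$
be inseparable in $L\cap H$, with $x\neq1$. They are inseparable in $H$, so
$y=gxg^{-1}$ for some $g\in H$. Applying $r$, we see that $z=r(g)^{-1}g$ lies in the
centralizer $Q$ of $x$ in $G$. Also $r(z)=1$.

If $Q$ is cyclic then $z=1$, for otherwise $z$ and $x$ would have a common
non-trivial power. In this case $g\in L\cap H$. If $Q$ is not cyclic then, by
\eqref{eq:tidy}, $z=z_1z_2$ with $z_1\in L\cap Q$ and $z_2\in H\cap Q$. The element
$gz_2^{-1}=r(g)z_1$ lies in $L\cap H$ and conjugates $x$ to $y$. So $L\cap H$ is
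\fcs.
\end{proof}

\section{Refinements}\label{sec:refinements}

\subsection{Magnus pairs disappear in a finite cover}

Following \cite{LT}, elements $x,y$ form a \emph{Magnus pair} if they have the same
normal closure, but $y$ is conjugate to neither $x$ nor $x^{-1}$. Louder and Touikan
found such a pair in a limit group. By a theorem of Magnus
\cite[Proposition II.5.8]{LS}, there are none in free groups.

\begin{cor}\label{cor:magnus}
Every limit group has a finite index normal subgroup without Magnus pairs.
\end{cor}

\begin{proof}
By Theorem \ref{main:virtual} it suffices to consider a \fcs\ group $H$. Suppose
$\ncl x=\ncl y\ne1$ in $H$. Then $y\in x^k[\ncl x,H]$ for some integer $k$. If
$\psi\colon H\to\F$ does not kill $x$, then $\psi(y)\sim\psi(x)^{\epsilon}$ with
$\epsilon=\pm1$. Comparing images in $\gamma_n/\gamma_{n+1}$, where $n$ is the
weight of $\psi(x)$, gives $\epsilon=k$. Such a $\psi$ exists, so $k=\pm1$. A
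homomorphism that kills $x$ also kills $y$. Thus $y$ and $x^k$ are inseparable, and
hence conjugate.
\end{proof}

\subsection{The two separability properties differ}

Applying Theorem \ref{main:virtual} to the group in Theorem \ref{main:fully} gives
the following.

\begin{cor}
There is a hyperbolic limit group that is \fcs\ but not fully \fcs. Every
homomorphism from it to a tower identifies two conjugacy classes.
\end{cor}

\subsection{Theorem \ref{main:virtual} fails for residually free groups}

A \fcs\ group is residually free, so one may ask whether Theorem
\ref{main:virtual} holds in that larger class. Let
$h\colon\F\times\F\times\F\to\Z$ send every basis element of every factor to $1$.
Its kernel $S$ is residually free, and is finitely presented by Stallings
\cite{Sta} when $\F$ has rank two.

\begin{prop}
No finite index subgroup $S'$ of $S$ is \fcs.
\end{prop}

\begin{proof}
The intersections $N_1,N_2,N_3$ of $S'$ with the three factors are non-trivial,
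normal in $S'$, and commute with each other. Choose $1\ne x_i\in N_i$, and choose
$s=(s_1,s_2,s_3)\in S'$ with $h(s_1,1,1)\ne0$. Put
\[
x=x_1x_2x_3,\qquad y=(sx_1s^{-1})x_2x_3.
\]
The centralizer of $x$ in the direct product is generated by roots of the $x_i$, so
$h$ kills it. Hence $h$ takes the value $h(s_1,1,1)$ on every element that
conjugates $x$ to $y$, and $x\not\sim y$ in $S'$.

Let $\psi\colon S'\to\F$. If its image is abelian then $\psi(x)=\psi(y)$. Otherwise
non-trivial normal subgroups of the image have trivial centralizer, so $\psi$ kills
$N_1$, or kills both $N_2$ and $N_3$. In either case $\psi(x)\sim\psi(y)$.
\end{proof}

\end{document}
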